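\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diagonalization by a damped flow]{Diagonalization of Almost-Periodic Operators with Power-law Hopping: A Damped Flow Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shi's inverse and direct diagonalization theorems for almost-periodic operators on $\Z^d$ with power-law hopping. The Nash--Moser iteration is replaced by one quadratic differential equation, which loses no derivatives and is solved by the contraction principle. The regularity threshold is the same as Shi's, and the estimates are linear in the hopping.
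\end{abstract}

\maketitle

\section{Introduction}

Much of the localization theory that grew out of Anderson's paper \cite{And58} concerns short-range hopping. Hopping with only polynomial decay is also natural. It describes dipolar excitations, and it appears in quantum chaos: the transformation of Fishman, Grempel and Prange \cite{FGP82} turns a kicked rotor into a lattice operator, and a kick of finite smoothness produces a power-law hopping. Random potentials with such hopping were treated by Aizenman and Molchanov \cite{AM93}. The potentials that come from rotors are deterministic, and they lead to small divisors.

We consider on $\ell^2(\Z^d)$ the operator
\[
H=T+D,\qquad D=\diag_{i\in\Z^d}(d_i),\qquad |d_i-d_j|\ge\gamma|i-j|^{-\tau}\quad(i\ne j),
\]
where $T$ is small and decays polynomially away from the diagonal. Localization follows if $H$ is conjugate to a diagonal matrix by a matrix close to the identity. In the \emph{inverse} problem the eigenvalues $d_i$ are prescribed and the potential may be corrected. In the \emph{direct} problem the potential is prescribed.

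For short-range hopping these problems were solved by KAM iteration in the papers of Craig \cite{Cra83}, Bellissard--Lima--Scoppola \cite{BLS83} and P\"oschel \cite{Pos83}. For power-law hopping, each solution of a homological equation costs $\tau$ of the finitely many available derivatives. Shi \cite{Shi23} overcame this with a Nash--Moser scheme, in P\"oschel's framework of translation invariant Banach algebras. Shi and Wen \cite{SW23} used that scheme to obtain results uniform in the phase for meromorphic potentials. Cao, Shi and Wang \cite{CSW26} recently proved localization for Lipschitz monotone potentials by multiscale analysis. They allow slower decay of the hopping for that class, but do not treat the abstract theorems of \cite{Shi23}. In other reducibility problems, Alazard and Shao \cite{AS23,AS24} have replaced Nash--Moser schemes by fixed point arguments based on paradifferential calculus.

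Our aim is to prove the two main theorems of \cite{Shi23} by elementary means. If $D+R(t)$ is conjugated continuously, with generator $W(t)$, then
\[
\dot R=[D,W]+[R,W].
\]
Newton's method would choose $W$ so that $[D,W]$ cancels the off-diagonal part of $R$, and this causes the loss. We ask for less, namely $[D,W]=-\Lambda R$, where $\Lambda$ multiplies the $k$-th diagonal by $|k|^{-\tau}$ and annihilates the main diagonal. Then $W=\Gamma R$ for a \emph{bounded} operator $\Gamma$, and
\begin{equation}\label{flow}
\dot R=-\Lambda R+[R,\Gamma R]
\end{equation}
is an ordinary differential equation in a single Banach algebra. The small divisors survive only in the slowness of the damping. The semigroup $e^{-t\Lambda}$ trades $s-r$ derivatives for the decay $t^{-(s-r)/\tau}$, which is integrable at infinity when $s>r+\tau$. One contraction then gives a solution of \eqref{flow} that tends to zero and has the same off-diagonal part as $T$ at $t=0$. This solves the inverse problem.

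The argument has no induction on scales, no smoothing operators, no paraproducts and no norm stronger than the one in the hypothesis. The conjugating matrix does not enter the nonlinear problem. It is found afterwards from a linear equation, and it is automatically unitary in the real symmetric case. The direct theorem follows from the inverse one by a short identity.

Several ingredients are borrowed. Diagonalization by a flow is due to Brockett \cite{Bro91}, G\l azek--Wilson \cite{GW93} and Wegner \cite{Weg94}, and generators containing energy denominators appear in White \cite{Whi02}. The closest precedent for \eqref{flow} is Treschev's normalization flow for Hamiltonians \cite{Tre23}, which damps each mode at a rate equal to the modulus of its small divisor. Chernyshev \cite{Che26} proves the Siegel--Brjuno theorem with such a flow, combined with a superconvergent iteration. We solve \eqref{flow} by the Lyapunov--Perron method, with a bilinear estimate of the kind familiar from the Navier--Stokes equations \cite{FK64,LL11}. Stable manifolds play a similar role in the renormalization approach to KAM theory \cite{Koc99}. Introducing a counterterm and removing it later is a classical device \cite{Mos67}. What is new here, to our knowledge, is that the damping rate $|k|^{-\tau}$ and the norms \eqref{tnorm} below reduce the whole small divisor problem to one contraction.

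\subsection{Structure of the paper}
The results are stated in \S\ref{sec:main} and compared there with those of \cite{Shi23}. In \S\ref{sec:pre} we collect the product estimate and the linear estimates. Equation \eqref{flow} is solved in \S\ref{sec:flow}, and the theorems are deduced in \S\ref{sec:proofs}. The product estimate is proved in the appendix. No result of the papers cited above is used in the proofs.

\section{Main results}\label{sec:main}

The setting is that of \cite{Pos83,Shi23}. For $k\in\Z^d$ put $|k|=\max_v|k_v|$ and $\langle k\rangle=\max\{1,|k|\}$.

\subsection{Translation invariant Banach algebra}
Let $\B$ be a Banach algebra of complex sequences on $\Z^d$ under pointwise operations. It is required to contain the constant sequence $1$, with norm one, and the shifts $(\sigma_ka)_i=a_{i-k}$ are required to be isometries of $\B$. Then
\begin{equation}\label{sup}
|a_i|\le\|a\|_\B\qquad(a\in\B,\ i\in\Z^d),
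\end{equation}
since otherwise $1-a/a_i$ would be invertible although it vanishes at $i$.

\subsection{Distal sequences}
Let $\tau,\gamma>0$. We write $D=\diag(d_i)\in DC_\B(\tau,\gamma)$ if, for each $k\ne0$, the sequence $\big((d_i-d_{i-k})^{-1}\big)_{i}$ belongs to $\B$ and has norm at most $\gamma^{-1}|k|^\tau$. The sequence $(d_i)$ may be unbounded. The operator $D$ acts on its maximal domain $\Dom D\subset\ell^2(\Z^d)$.

\subsection{Sobolev matrices}
The $k$-diagonal of a matrix $A$ is the sequence $A_k=(A_{i,i-k})_{i}$. For $a\ge0$, let $\M^a$ be the Banach space of matrices with all $A_k\in\B$ and
\[
\|A\|_a^2=\sum_{k\in\Z^d}\langle k\rangle^{2a}\|A_k\|_\B^2<\infty .
\]
We write $\overline A$ for the diagonal part of $A$, and $\M_0^\infty$ for the space of diagonal matrices whose diagonal lies in $\B$.

\subsection{The main results}
Fix
\[
\tau>0,\qquad r>d/2,\qquad s>r+\tau .
\]
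Throughout, $c$ and $C$ denote positive constants that depend only on $d,\tau,r,s$.

\begin{thm}[Inverse problem]\label{thm1}
There are $c,C$ with the following property. Let $D\in DC_\B(\tau,\gamma)$ and let $T\in\M^s$ satisfy $\|T\|_s\le c\gamma$. Then there are $D_+\in\M_0^\infty$ and an invertible $Q_+\in\M^r$, which maps $\Dom D$ onto itself, such that
\[
Q_+^{-1}(T+D+D_+)Q_+=D
\]
and
\begin{equation}\label{bounds}
\|Q_+^{\pm1}-I\|_r\le C\gamma^{-1}\|T\|_s,\qquad \|D_+\|_0\le2\|T\|_s .
\end{equation}
If $T$ and $D$ are real symmetric, then $D_+$ is real and $Q_+$ is real and unitary.
\end{thm}

\begin{thm}[Direct problem]\label{thm2}
There are $c,C$ with the following property. Let $\eta>0$, and suppose that $D+Y\in DC_\B(\tau,\gamma)$ for all $Y\in\M_0^\infty$ with $\|Y\|_0\le\eta$. If $\|T\|_s\le c\min\{\gamma,\eta\}$, then the conclusions of Theorem \ref{thm1} hold with the conjugacy replaced by
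\[
Q_+^{-1}(T+D)Q_+=D+D_+ .
\]
\end{thm}

\begin{rem}\label{compare}
Theorems 2.1 and 2.2 of \cite{Shi23} fix $\delta>0$, $\alpha_0>d/2$ and $\alpha>\alpha_0+\tau+7\delta$, and assume that $\epsilon=\|T\|_{\alpha+4\delta}$ is small. They assert the two conjugacies above, with
\[
\|Q_+^{\pm1}-I\|_{\alpha-\tau-7\delta}\le C\epsilon^{\delta/(\alpha-\alpha_0)},\qquad
\|D_+\|_0\le C\epsilon^{1/(\alpha-\alpha_0)} .
\]
For real symmetric data they also assert that $U=Q_+(Q_+^\top Q_+)^{-1/2}$ is unitary and satisfies the same conjugacy and the same bound as $Q_+$.

To recover these statements, take $s=\alpha+4\delta$ and $r=\alpha-\tau-7\delta$. Since $\delta/(\alpha-\alpha_0)<1$, we have $C\gamma^{-1}\epsilon\le\epsilon^{\delta/(\alpha-\alpha_0)}$ for small $\epsilon$, which gives the first bound. The assertions on $U$ hold because $U=Q_+$ in our construction. The bound on $D_+$ follows from \eqref{bounds} whenever $\alpha-\alpha_0\ge1$, in particular whenever $\tau\ge1$.

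When $\alpha-\alpha_0<1$, the printed exponent in the bound on $D_+$ exceeds one, and that bound is false. Take $d=1$, $\B=\ell^\infty$, $d_i=i$ and $T=\epsilon I$. The hypotheses hold for every $\tau>0$, with $\gamma=1/2$ and $\eta=1/4$, and the diagonal entries of the two conjugacy equations force $D_+=\mp\epsilon I$. The estimate actually derived in \cite[\S6]{Shi23} is $\|D_+\|_0\le C\epsilon$, and this is contained in \eqref{bounds}.
\end{rem}

\subsection{Power-law localization}
Let $(T_\phi u)_i=\sum_j\phi_{i-j}u_j$, where $|\phi_k|\le\langle k\rangle^{-\beta}$. Then $T_\phi\in\M^s$ for $s<\beta-d/2$. Admissible $r$ and $s$ therefore exist as soon as $\beta>\tau+d$, which is the threshold of \cite{Shi23}.

\begin{cor}
Let $H=T+D+D_+$ in the situation of Theorem \ref{thm1}, or $H=T+D$ in that of Theorem \ref{thm2}. If $c$ is small enough, then $H$ has a Riesz basis of eigenfunctions $(e_k)_{k\in\Z^d}$ with
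\[
|e_k(i)|\le2\langle i-k\rangle^{-r}.
\]
The basis is orthonormal for real symmetric data.
\end{cor}

\begin{proof}
Take $e_k=Q_+\delta_k$. The operators $Q_+^{\pm1}$ are bounded on $\ell^2$ (see \S\ref{sec:not}), and the decay follows from \eqref{sup} and $\|Q_+\|_r\le2$.
\end{proof}

Limit-periodic and quasi-periodic examples of distal sequences can be found in \cite{Cra83,Pos83} and \cite[\S2]{Shi23}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}\label{sec:not}
Put $\nu=(s-r)/\tau>1$ and $\|A\|_*=\sum_k\|A_k\|_\B$. By \eqref{sup}, $\|A\|_*$ dominates the operator norm of $A$ on $\ell^2$. Since $(AB)_k=\sum_jA_j\,\sigma_j(B_{k-j})$, we have
\begin{equation}\label{conv}
\|(AB)_k\|_\B\le\sum_j\|A_j\|_\B\|B_{k-j}\|_\B ,
\end{equation}
and hence $\|AB\|_*\le\|A\|_*\|B\|_*$. Commutators with $D$ are defined entrywise, by $[D,A]_{i,j}=(d_i-d_j)A_{i,j}$.

\subsection{Tame property}
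For $a,t\ge0$ define
\begin{equation}\label{tnorm}
\|A\|_{a,t}^2=\sum_{k\in\Z^d}\big(t+\langle k\rangle^\tau\big)^{2a/\tau}\|A_k\|_\B^2 .
\end{equation}
These norms increase with $t$. Each is equivalent to $\|\cdot\|_{a,0}=\|\cdot\|_a$. We have
\begin{equation}\label{decay}
\|A\|_*\le C\|A\|_r,\qquad \|A\|_r\le(1+t)^{-\nu}\|A\|_{s,t}.
\end{equation}
The first inequality is Cauchy--Schwarz, as $r>d/2$. The second follows from $(t+\langle k\rangle^\tau)^{s/\tau}\ge(1+t)^\nu\langle k\rangle^r$.

The next lemma is the usual tame estimate (compare \cite{BB13,Shi23}), with a constant independent of $t$. Its proof is in the appendix.

\begin{lem}\label{tame}
For $a>d/2$, $t\ge0$ and $A,B\in\M^a$,
\[
\|AB\|_{a,t}\le2^a\big(\|A\|_{a,t}\|B\|_*+\|A\|_*\|B\|_{a,t}\big).
\]
In particular, $\M^a$ is a Banach algebra up to an equivalent norm.
\end{lem}

\subsection{Damping operator}

\begin{defn}
Let $D\in DC_\B(\tau,\gamma)$. The matrices $\Lambda A$ and $\Gamma A$ have zero diagonal, and for $i\ne j$
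\[
(\Lambda A)_{i,j}=\frac{A_{i,j}}{|i-j|^{\tau}},\qquad
(\Gamma A)_{i,j}=\frac{A_{i,j}}{|i-j|^{\tau}(d_j-d_i)} .
\]
For $t,u\ge0$ put
\[
G(t,u)A=\begin{cases}e^{-(t-u)\Lambda}(A-\overline A),&u\le t,\\[2pt] -\overline A,&u>t.\end{cases}
\]
\end{defn}

The operator $\Lambda$ is bounded on each $\M^a$. By the definition of $\Gamma$ and the distal condition,
\begin{equation}\label{Gamma}
[D,\Gamma A]=-\Lambda A,\qquad \|(\Gamma A)_k\|_\B\le\gamma^{-1}\|A_k\|_\B\quad(k\in\Z^d).
\end{equation}

\begin{lem}\label{green}
For all $t,u\ge0$ and $A\in\M^s$, we have $\|G(t,u)A\|_{s,t}\le C\|A\|_{s,u}$.
\end{lem}

\begin{proof}
For $u>t$ this holds because the norms increase with time. Let $u\le t$ and $k\ne0$, and put $x=(t-u)|k|^{-\tau}$. Then $G(t,u)$ multiplies $A_k$ by $e^{-x}$, while
\[
t+|k|^\tau\le(1+x)\big(u+|k|^\tau\big).
\]
So we may take $C=\sup_{x\ge0}(1+x)^{s/\tau}e^{-x}$.
\end{proof}

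\section{The damped flow}\label{sec:flow}

We look for a solution of \eqref{flow} that tends to zero. The damped off-diagonal part is integrated forward from $t=0$, and the undamped diagonal part is integrated backward from $t=\infty$. The kernel $G$ does both.

\begin{prop}\label{prop}
Let $D\in DC_\B(\tau,\gamma)$ and $\epsilon=\|T\|_s\le c\gamma$, with $c$ small enough. Then \eqref{flow} has a solution $R\in C^1([0,\infty);\M^s)$ such that
\[
R(0)=T+D_+,\qquad D_+\in\M_0^\infty,\qquad \|D_+\|_0\le2\epsilon,\qquad \|R(t)\|_r\le C\epsilon(1+t)^{-\nu}.
\]
If $T$ and $D$ are real symmetric, so is $R(t)$.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the Banach space of continuous maps $R:[0,\infty)\to\M^s$ with
\[
N(R)=\sup_{t\ge0}\|R(t)\|_{s,t}<\infty .
\]
For $R,R'\in\mathcal X$, Lemma \ref{tame}, \eqref{Gamma} and \eqref{decay} give
\begin{equation}\label{bil}
\big\|[R(u),\Gamma R'(u)]\big\|_{s,u}\le C\gamma^{-1}(1+u)^{-\nu}N(R)N(R').
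\end{equation}
The right side is integrable in $u$, because $\nu>1$. Define
\[
\mathcal Q(R,R')(t)=\int_0^\infty G(t,u)[R(u),\Gamma R'(u)]\dd u,\qquad
\Phi(R)=G(\cdot,0)T+\mathcal Q(R,R).
\]
Both are continuous in $t$, since $\Lambda$ is bounded. By Lemma \ref{green} and \eqref{bil} there is $K=K(d,\tau,r,s)$ such that
\[
N\big(G(\cdot,0)T\big)\le K\epsilon,\qquad N\big(\mathcal Q(R,R')\big)\le K\gamma^{-1}N(R)N(R').
\]
Let $c\le1/(8K^2)$. Then $\Phi$ maps the ball $N(R)\le2K\epsilon$ into itself, with Lipschitz constant at most $4K^2\gamma^{-1}\epsilon\le1/2$. Let $R$ be its fixed point. The decay of $\|R(t)\|_r$ follows from \eqref{decay}.

With $F=[R,\Gamma R]$, the fixed point equation reads
\begin{equation}\label{duhamel}
R(t)=e^{-t\Lambda}(T-\overline T)+\int_0^te^{-(t-u)\Lambda}\big(F(u)-\overline{F(u)}\big)\dd u-\int_t^\infty\overline{F(u)}\dd u .
\end{equation}
Since $\Lambda$ annihilates diagonal matrices, differentiation gives $\dot R=-\Lambda R+F$, which is \eqref{flow}. At $t=0$ we get $R(0)=T+D_+$, where
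\[
D_+=-\overline T-\int_0^\infty\overline{F(u)}\dd u .
\]
By \eqref{bil}, $\|D_+\|_0\le\epsilon+C\gamma^{-1}\epsilon^2\le2\epsilon$ for small $c$.

Finally, let $T$ and $D$ be real symmetric. If $A$ is real symmetric, then $\Gamma A$ is real antisymmetric, so $[A,\Gamma A]$ is real symmetric. The operators $G(t,u)$ preserve real symmetry as well. Hence all the iterates $\Phi^n(0)$ are real symmetric, and so is their limit $R$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $D$ may be unbounded, we work in
\[
\mathcal A=\{A\in\M^r:\ [D,A]\in\M^r\},\qquad \|A\|_{\mathcal A}=\|A\|_r+\|[D,A]\|_r .
\]
This space is complete, because norm convergence implies entrywise convergence. The identity $d_i-d_l=(d_i-d_j)+(d_j-d_l)$ gives $[D,AB]=[D,A]B+A[D,B]$ on $\mathcal A$. So $\mathcal A$ is a Banach algebra up to an equivalent norm. Writing $d_i=d_j+(d_i-d_j)$, we also see that every $A\in\mathcal A$ maps $\Dom D$ into itself, and that $DA=AD+[D,A]$ there.

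Take $R$ and $D_+$ from Proposition \ref{prop}, and put $W=\Gamma R$. By \eqref{Gamma}, $W$ is continuous and integrable on $[0,\infty)$ with values in $\mathcal A$, and $\int_0^\infty\|W\|_r\dd t\le C\gamma^{-1}\epsilon$. Solve in $\mathcal A$ the linear equations
\[
\dot Q=QW,\qquad \dot P=-WP,\qquad Q(0)=P(0)=I .
\]
Then $QP$ is constant, and $PQ$ solves $\dot Z=[Z,W]$ with $Z(0)=I$. Hence $P=Q^{-1}$. By Gronwall's inequality $Q$ and $P$ are bounded in $\mathcal A$. Their derivatives are therefore integrable, so they converge in $\mathcal A$ to limits $Q_+$ and $Q_+^{-1}$. Gronwall's inequality in $\M^r$ gives
\[
\|Q_+^{\pm1}-I\|_r\le C\gamma^{-1}\epsilon\,e^{C\gamma^{-1}\epsilon},
\]
and \eqref{bounds} follows because $\gamma^{-1}\epsilon\le c$.

Now put $E=[D,Q]+R(0)Q-QR$. By \eqref{Gamma}, equation \eqref{flow} says that $\dot R=[D,W]+RW-WR$. Therefore
\[
\dot E=[D,Q]W+Q[D,W]+R(0)QW-QWR-Q\dot R=EW .
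\]
As $E(0)=0$, we have $E\equiv0$. Letting $t\to\infty$ gives $[D,Q_+]+(T+D_+)Q_+=0$. This is the required conjugacy, and it holds on $\Dom D$ because $Q_+^{\pm1}\in\mathcal A$.

For real symmetric data, $D_+$ is real and $W$ is real antisymmetric. So $Q$ is real, and $Q^\top$ solves the equation that defines $P$. Thus $Q_+^\top=Q_+^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $Y\in\M_0^\infty$ with $\|Y\|_0\le\eta$, apply Theorem \ref{thm1} to $D+Y$. It gives $Q_Y$ and $X_Y\in\M_0^\infty$ such that
\begin{equation}\label{param}
(T+D+Y+X_Y)Q_Y=Q_Y(D+Y).
\end{equation}
For small $c$ we have $\|X_Y\|_0\le\eta$ and $\|Q_Y^{\pm1}-I\|_*\le1/10$. It suffices to show that $Y\mapsto-X_Y$ is a contraction of this ball. Indeed, at its fixed point \eqref{param} is the required conjugacy, with $Q_+=Q_Y$ and $D_+=Y=-X_Y$, and \eqref{bounds} is inherited from Theorem \ref{thm1}.

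We use an identity of Hellmann--Feynman type. Given $Y$ and $Y'$, put
\[
P=Q_Y^{-1},\qquad Q'=Q_{Y'},\qquad \Delta Y=Y'-Y,\qquad \Delta X=X_{Y'}-X_Y .
\]
From \eqref{param} for $Y$ and for $Y'$ we obtain, on $\Dom D$,
\[
P(\Delta Y+\Delta X)Q'=PQ'(D+Y')-(D+Y)PQ'.
\]
On the diagonal $D$ cancels, and the right side reduces to $\overline{PQ'\Delta Y}$. Hence
\[
\overline{P\,\Delta X\,Q'}=\overline{P\,[Q'-I,\Delta Y]} .
\]
In the submultiplicative norm $\|\cdot\|_*$, the left side differs from $\Delta X$ by at most $0.21\|\Delta X\|_0$, and the right side is at most $0.22\|\Delta Y\|_0$. Thus $\|\Delta X\|_0\le\frac12\|\Delta Y\|_0$.

For real symmetric data the iterates starting at $Y=0$ are real. So the fixed point is real, and $Q_Y$ is real and unitary by Theorem \ref{thm1}.
\end{proof}

\begin{rem}
Although this is not needed above, both theorems also hold at the endpoint $r=s-\tau>d/2$. Run the proofs with any $r\in(d/2,s-\tau)$, and put $b_k=\int_0^\infty\|W_k(t)\|_\B\dd t$. Integrating \eqref{duhamel} in $t$ gives
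\[
b_k\le\gamma^{-1}|k|^\tau\Big(\|T_k\|_\B+\int_0^\infty\|F_k(u)\|_\B\dd u\Big).
\]
Let $B$ be the matrix with constant diagonals $b_k$. Minkowski's inequality and \eqref{bil} give $\|B\|_{s-\tau}\le C\gamma^{-1}\epsilon$. By \eqref{conv}, the $n$-th term of the Picard series for $Q_+^{\pm1}$ is dominated, diagonal by diagonal, by $B^n$. For small $c$, Lemma \ref{tame} then yields
\[
\|Q_+^{\pm1}-I\|_{s-\tau}\le\sum_{n\ge1}\|B^n\|_{s-\tau}\le C\gamma^{-1}\epsilon .
\]
So the nonlinear problem loses no more than the $\tau$ derivatives of the linear one.
\end{rem}

\appendix
\section{Proof of Lemma \ref{tame}}

Put $w_k=(t+\langle k\rangle^\tau)^{a/\tau}$, $x_k=\|A_k\|_\B$ and $y_k=\|B_k\|_\B$. Since $\langle k\rangle\le2\max\{\langle j\rangle,\langle k-j\rangle\}$, we have $w_k\le2^a(w_j+w_{k-j})$. Hence, by \eqref{conv},
\[
w_k\|(AB)_k\|_\B\le2^a\big((wx)*y+x*(wy)\big)_k .
\]
Young's inequality $\|f*g\|_{\ell^2}\le\|f\|_{\ell^2}\|g\|_{\ell^1}$ gives the estimate. For the last assertion, take $t=0$ and bound $\|\cdot\|_*$ by a multiple of $\|\cdot\|_a$ using Cauchy--Schwarz. \qed

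\end{document}
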